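\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical Kick and Speed Limit of Discrete Solitons in Quadratically Nonlinear Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the mobility of broad solitons in the two-dimensional second-harmonic-generating lattice depends on the direction $\theta$ of motion. For equal coupling constants $C\to\infty$, we prove that the critical strength of a phase-matched kick and the largest speed of a fundamental soliton of given power are both proportional to $C^{3/4}(\cos^4\theta+\sin^4\theta)^{-1/4}$. The diagonal is thus the best direction, by the exact factor $2^{1/4}$ over the bonds. The cause is a phase mismatch created by the motion. The speed limit is sharp, and below it solitons travel in any direction for times exponentially long in $\sqrt C$.
\end{abstract}

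\maketitle

\textit{Introduction}. Self-trapped states of nonlinear lattices describe light in waveguide arrays and condensates in optical lattices \cite{reviews}. A lattice has neither continuous translation symmetry nor Galilean symmetry, so it is a basic question whether such states can move, how fast, and in which directions.

The best understood case is the cubic discrete nonlinear Schr\"odinger equation with small mesh size $h$. Its Peierls-Nabarro (PN) barrier is exponentially small \cite{JW}, and formal asymptotics in one dimension (1D) predict motion for exponentially long times \cite{OB}. Bernier and Faou \cite{BF} proved persistence of 1D moving solitons for times of order $h^{-2}$. In two dimensions (2D), good mobility has been found numerically for other nonlinearities, such as the saturable one \cite{sat}; see the review \cite{JJ}.

Quadratic ($\chi^{(2)}$) media support stable 2D solitons \cite{chi2}. Susanto, Kevrekidis, Carretero-Gonz\'alez, Malomed and Frantzeskakis \cite{S} found by simulation that their lattice counterparts move in arbitrary directions. They also observed that the critical kick and the speed are largest along the diagonal, and proposed a qualitative explanation based on the PN potential. To our knowledge, neither a formula for this anisotropy nor a proof of it has been given.

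Our aim is to supply both for broad solitons. Envelope equations around a lattice carrier wave have been derived formally before \cite{KM,Ar}. The new point is that, for wave numbers of order $C^{-1/4}$, exactly one effect of the lattice survives in the limit: a direction-dependent shift of the mismatch. We first present the model and two theorems. We then treat stationary, kicked and steadily moving solitons in turn.

\medskip
\textit{The model and analytical results}. We take the lattice of Ref.~\cite{S} with equal couplings $C$ and mismatch $k\ge0$:
\begin{equation}
i\dot\psi_n=-(C\Delta_2\psi_n+\psi_n^*\phi_n),\qquad
i\dot\phi_n=-\tfrac12(C\Delta_2\phi_n+\psi_n^2+k\phi_n),\qquad n\in\mathbb Z^2 .
\label{lat}
\end{equation}
Here $\Delta_2$ is the five-point Laplacian, and $\psi,\phi$ are the fundamental-frequency and second-harmonic (SH) fields. Put $h=C^{-1/2}$, $x=hn$ and $\|u\|_h^2=h^2\sum_n|u(hn)|^2$. The power $\|\psi\|_h^2+2\|\phi\|_h^2$, which is the Manley-Rowe invariant divided by $C$, is conserved, so solutions are global. Unmarked norms are those of $L^2(\mathbb R^2)$. Constants implied by $\lesssim$ and $\asymp$ are independent of small $h$.

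For a carrier $\kappa\in[-\pi,\pi]^2$, define the envelope $u^h=(u^h_1,u^h_2)$ by
\[
\psi_n=e^{i\Theta}u^h_1,\qquad \phi_n=e^{2i\Theta}u^h_2,\qquad
\Theta=\kappa\cdot n-2Ct\sum_j(1-\cos\kappa_j).
\]
With $D=-i\nabla$ and $F(u)=(u_1^*u_2,\,u_1^2/2)$, Eqs.~(\ref{lat}) become exactly
\begin{equation}
i\partial_tu^h=p(D)u^h-F(u^h),\qquad p={\rm diag}(p_1,p_2),
\label{env}
\end{equation}
\[
p_1=\sum_j(e_j\cos\kappa_j+v_js_j),\qquad
p_2=\sum_j\big(\tfrac12e_j\cos2\kappa_j+v_js_j\cos\kappa_j\big)-\tfrac12K_h .
\]
Here $e_j=2(1-\cos h\xi_j)/h^2$, $s_j=\sin(h\xi_j)/h$, and
\begin{equation}
v_j=\frac{2\sin\kappa_j}{h},\qquad K_h=k+4C\sum_j(1-\cos\kappa_j)^2 .
\label{Kh}
\end{equation}
The carrier therefore increases the mismatch. The increase is of order one when
\begin{equation}
\kappa=h^{1/2}(a+o(1)),\qquad a=|a|(\cos\theta,\sin\theta).
\label{scale}
\end{equation}
In this regime
\[
K_h\to K=k+q,\qquad q=a_1^4+a_2^4=|a|^4(\cos^4\theta+\sin^4\theta),
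\]
and the velocity in sites per unit time is $V=v/h=2C^{3/4}(a+o(1))$. Since $v_j=O(h^{-1/2})$ and $1-\cos\kappa_j=O(h)$, Taylor's formula gives
\begin{equation}
|p(\xi)-v\cdot\xi-p^K(\xi)|\le o(1)(1+|\xi|^4),\qquad
p^K={\rm diag}\big(|\xi|^2,\tfrac12|\xi|^2-\tfrac12K\big).
\label{sym}
\end{equation}
The limiting system in the moving frame is thus
\begin{equation}
i\partial_tu=p^K(D)u-F(u).
\label{cont}
\end{equation}
Let $Q={\rm diag}(1,2)$, $T=\|\nabla u_1\|^2+\frac12\|\nabla u_2\|^2$ and $P={\rm Re}\int u_1^{*2}u_2$. Equation~(\ref{cont}) conserves the power and the energy,
\[
\mathcal N(u)=\langle Qu,u\rangle,\qquad E_K(u)=T-P+\tfrac14K\|u_1\|^2 .
\]

Its solitons $e^{i\lambda Qt}U(x)$, with $\mu>0$ and $\lambda=\mu+K/4>0$, solve
\begin{equation}
\ell_\mu(D)U=F(U),\qquad \ell_\mu=p^K+\lambda Q .
\label{stat}
\end{equation}
Set $A_\mu(u)=\langle\ell_\mu(D)u,u\rangle$ and
\begin{equation}
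d(\mu)=\inf\Big\{\frac{4A_\mu(u)^3}{27P(u)^2}:\ u\in H^1,\ P(u)>0\Big\}.
\label{d}
\end{equation}
A minimizer normalized by $2A_\mu=3P$ solves (\ref{stat}) and has the least action, $A_\mu-P=d(\mu)$. We call it a \emph{fundamental soliton}. No uniqueness or nondegeneracy of these solutions (see Ref.~\cite{CW}) will be needed.

The scaling $U\mapsto s^2U(sx)$ multiplies $K$, $\mu$ and $\mathcal N$ by $s^2$. Hence, for $K\ge0$, the infimum of the powers of fundamental solitons is $\nu K$, where $\nu$ is an absolute constant. This is the familiar threshold power \cite{chi2}. We check below that $11.7\le\nu\le81\pi/8$.

A fundamental soliton of power $N$ is called \emph{stable} if its $\mu$ minimizes
\[
f(\mu)=d(\mu)-\mu N
\]
on an interval $[\mu_-,\mu_+]\subset(0,\infty)$ whose endpoints are not minimizers. This is the variational form of the Vakhitov-Kolokolov criterion. We show below that stable solitons exist for every $N>\nu K$.

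Take a stable soliton $U$ of power $N$ at mismatch $k$, and kick it:
\begin{equation}
\psi_n(0)=e^{i\kappa\cdot n}U_1(hn),\qquad \phi_n(0)=e^{il\kappa\cdot n}U_2(hn),\qquad
\kappa=(S/C)(\cos\theta,\sin\theta).
\label{kick}
\end{equation}
Errors $o(1)$ in $\|\cdot\|_h$ are allowed, so the way the soliton is discretized does not matter. The kick $l=2$ preserves phase matching, while $l=1$ is the kick used in Ref.~\cite{S}. Regime (\ref{scale}) means $S\simeq|a|C^{3/4}$. Let $\rho_h(R,t)$ be the largest fraction of the power found at time $t$ in a disc of radius $R$ in the variable $x$. The fraction that remains self-trapped is
\[
\rho(a)=\lim_{R\to\infty}\ \liminf_{t\to\infty}\ \lim_{h\to0}\rho_h(R,t).
\]

\medskip
\noindent\textbf{Theorem 1 (critical kick).} \emph{(a) For $l=2$, $\rho$ is a function of $q$ alone. It tends to $1$ as $q\to0$ and vanishes for all large $q$. Hence, for every $\rho_0\in(0,1)$, the number $q_*=\inf\{q:\rho<\rho_0\}$ is positive and finite, and the corresponding critical kick is}
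\begin{equation}
S_{\rm cr}(\theta)=C^{3/4}\Big(\frac{q_*}{\cos^4\theta+\sin^4\theta}\Big)^{1/4}.
\label{Scr}
\end{equation}
\emph{(b) For $l=1$ and $a\ne0$, $\rho$ is again a function of $q$ alone. It is at most $\|U_1\|^2/N$ and vanishes for all large $q$.}

\medskip
The destruction criterion of Ref.~\cite{S} corresponds to $\rho_0=0.7$. The ratio $S_{\rm cr}(\pi/4)/S_{\rm cr}(0)=2^{1/4}$ depends neither on this choice nor on the soliton. For steady motion the constant in the angular law can be identified as well.

\medskip
\noindent\textbf{Theorem 2 (speed limit).} \emph{(a) Assume (\ref{scale}) and $k+q<N/\nu$. There is $\sigma>0$ such that, for all small $h$, there are a number $\lambda_h$ and a smooth profile $U^h$ of power $N$ with the following property. For any solution of (\ref{env}), put $\zeta=\|u^h(0)-U^h\|_h+e^{-\sigma/h}$. Then}
\begin{equation}
\|u^h(t)-e^{i\lambda_hQt}U^h(\cdot-vt)\|_h\le\zeta^{1/2}
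\qquad\text{for}\quad 1\le 1+t\le(h^{10}/\zeta)^{1/14}.
\label{long}
\end{equation}
\emph{The $H^1$ distance from $U^h$ to the set of stable solitons of (\ref{cont}) with power $N$ tends to zero.}

\emph{(b) Conversely, let $U$ be a fundamental soliton of power $N$, for any real mismatch, and let the carriers $\kappa(h)$ be arbitrary. Suppose that $\|u^h(0)-U\|_h\to0$ and}
\[
\sup_{0\le t\le1}\ \inf_{\vartheta,y}\|u^h(t)-e^{i\vartheta Q}U(\cdot-y)\|_h\to0 .
\]
\emph{Then $\limsup K_h\le N/\nu$, and the soliton moves with velocity $v+o(1)$.}

\medskip
The largest speed of a fundamental soliton of power $N>\nu k$ is therefore
\begin{equation}
V_{\max}(\theta)\simeq2C^{3/4}\Big(\frac{N/\nu-k}{\cos^4\theta+\sin^4\theta}\Big)^{1/4}.
\label{Vmax}
\end{equation}
Above this speed, rigid motion fails within a unit time. At any fixed fraction of it, the choice $u^h(0)=U^h$ gives rigid motion, with error at most $e^{-\sigma\sqrt C/2}$, up to the time $e^{\sigma\sqrt C/15}$.

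\medskip
\textit{Stationary solitons}. In the next two lemmas $\ell_\mu$ may be any real diagonal symbol of the form $\ell_0+\mu Q$ with $\ell_\mu\asymp1+|\xi|^2$. We define $A_\mu$, $d$, $f$ and fundamental solitons as above, and put $E=A_\mu-\mu\mathcal N-P$. For the symbol in (\ref{stat}), $E=E_K$.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let symbols $\ell^{(n)}\asymp1+|\xi|^2$, uniformly in $n$, converge pointwise to $\ell$. Then $d_n\to d$. If $2A_n(u_n)=3P(u_n)>0$ and $A_n(u_n)/3-d_n\to0$, a subsequence of translates of $u_n$ converges in $H^1$ to a fundamental soliton for $\ell$. In particular, fundamental solitons exist. They obey}
\begin{equation}
|\hat U(\xi)|\lesssim e^{-\sigma|\xi|},
\label{ana}
\end{equation}
\emph{with constants depending only on those in $\ell\asymp1+|\xi|^2$.}

\emph{Proof.} The $d_n$ are bounded below by Sobolev's inequality, and $\limsup d_n\le d$ by dominated convergence. Pass to a subsequence with $d_n\to d_\infty\in(0,d]$. Then $A_n(u_n)\to3d_\infty$ and $P(u_n)\to2d_\infty$. A sequence bounded in $H^1$ that does not tend to zero in $L^3$ has translates with a nonzero weak limit point \cite{Lions}, so we may assume $u_n\rightharpoonup u\neq0$. With $r_n=u_n-u$, weak convergence and Rellich's theorem give
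\[
A_n(u_n)=A(u)+A_n(r_n)+o(1),\qquad P(u_n)=P(u)+P(r_n)+o(1).
\]
Write $A(u)=3d_\infty s$, where $0<s\le1$. Applying $P\le(4A_n^3/27d_n)^{1/2}$ to $u$ and to $r_n$ gives $1\le s^{3/2}+(1-s)^{3/2}$. Thus $s=1$, $r_n\to0$ in $H^1$, and $d\le A(u)/3=d_\infty$. This proves the convergence statements.

For (\ref{ana}) we use the moment argument of Bona and Li \cite{BL}. The function $g(\xi)=|\hat U(\xi)|+|\hat U(-\xi)|$ satisfies $g\lesssim(1+|\xi|^2)^{-1}g*g$. Since $F(U)\in L^2$, we have $U\in H^2$, and $g$ is bounded in $L^1\cap L^\infty$. The numbers $m_j=\int|\xi|^jg/j!$ obey $(j+1)m_{j+1}\le c\sum_{i\le j}m_im_{j-i}$, so $m_j\le m_0(cm_0)^j$ by induction. Hence $\int e^{2\sigma|\xi|}g\lesssim1$ for small $\sigma$. Finally, $g(\xi)\lesssim\|g\|_\infty\int_{|\xi'|\ge|\xi|/2}g\lesssim e^{-\sigma|\xi|}$. $\square$

\medskip
The next lemma adapts an argument of Shatah \cite{Sh1}.

\medskip
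\noindent\textbf{Lemma 2.} \emph{If $f$ has a local minimum at $\mu_*$, every fundamental soliton $U$ at $\mu_*$ has power $N$ and energy $f(\mu_*)$, and minimizes $E$ locally on $\{\mathcal N=N\}$.}

\emph{Proof.} We have
\begin{equation}
d(\mu)\le\frac{4A_\mu(U)^3}{27P(U)^2}=d(\mu_*)+(\mu-\mu_*)\mathcal N(U)+O\big((\mu-\mu_*)^2\big).
\label{touch}
\end{equation}
A local minimum of $f$ therefore forces $\mathcal N(U)=N$, and then $E(U)=f(\mu_*)$. For $u$ of power $N$, define $\mu(u)$ by the linear equation $2A_\mu(u)=3P(u)$. It is continuous in $u\in H^1$. Whenever $\ell_{\mu(u)}\asymp1+|\xi|^2$,
\begin{equation}
E(u)-f(\mu(u))=\tfrac13A_{\mu(u)}(u)-d(\mu(u))\ge0 .
\label{key}
\end{equation}
For $u$ near $U$ this gives $E(u)\ge f(\mu_*)$. $\square$

\medskip
Return to the symbol in (\ref{stat}), with $K\ge0$ and $N>\nu K$. Some fundamental soliton, at a parameter $\mu_-$, has power below $N$. Expansion (\ref{touch}) at $\mu_-$ shows that $f<f(\mu_-)$ just to the right of $\mu_-$. The Gagliardo-Nirenberg inequality $|P|\lesssim\mathcal N\,T^{1/2}$ gives $d(\mu)\gtrsim\mu^2$, so $f\to\infty$ as $\mu\to\infty$. Since $f$ is continuous by Lemma 1, there is an interval $[\mu_-,\mu_+]$ on which all its minimizers are interior. Lemma 2 then provides a stable soliton of power $N$.

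To bound $\nu$, use the sharp inequality $\|w\|_4^4\le2\|w\|^2\|\nabla w\|^2/N_T$, where $N_T=11.70\ldots$ is the Townes power \cite{W}. The first equation in (\ref{stat}) gives
\[
\lambda\|U_1\|^2=P-\|\nabla U_1\|^2\le\|U_1\|^2\|U_2\|^2/(2N_T),
\]
so $\nu\ge N_T$. On the other hand, equal Gaussians $u_1=u_2$ of optimal width have $E_K<0$ once $N>81\pi K/8$. Then $\mu(u)=(P/2-E_K)/N>0$, and $f(\mu(u))<0$ by (\ref{key}). As $f(\mu)\ge-\mu N$, the function $f$ has a minimum in $(0,\infty)$. Hence $\nu\le81\pi/8$.

\medskip
\textit{Kicked solitons}. Solutions of (\ref{cont}) with data in $H^6$ are global. Indeed, $E_K$ and $\mathcal N$ bound the $H^1$ norm. The inequality $\frac{d}{dt}\|u\|_{H^6}\lesssim\|u\|_\infty\|u\|_{H^6}$ and the Brezis-Gallouet bound $\|u\|_\infty\lesssim\log^{1/2}(2+\|u\|_{H^6})$ \cite{BG} then exclude blowup. We also use the Riemann-sum estimate
\begin{equation}
\big|\,\|w\|_h^2-\|w\|^2\big|\lesssim h\|w\|_{H^2}^2,
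\label{sample}
\end{equation}
which follows from Sobolev's inequality on each cell. It also holds for sums over discs of a fixed radius, uniformly in the center.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let $\tilde u$ be bounded uniformly in $h$, $x$ and $t\in[0,t_0]$, and satisfy (\ref{env}) up to a residual $r$. For $t\le t_0$, every solution of (\ref{env}) obeys}
\[
\|u^h(t)-\tilde u(t)\|_h\lesssim\|u^h(0)-\tilde u(0)\|_h+\int_0^t\|r\|_h\,dt' .
\]

\emph{Proof.} The difference $w$ solves $i\partial_tw=p(D)w-F'(\tilde u)w-F(w)-r$. The terms $p(D)w$ and $F(w)$ do not change $\|Q^{1/2}w\|_h$, by the Manley-Rowe law. Gronwall's inequality handles the other two. $\square$

\medskip
In regime (\ref{scale}), take $\tilde u=u(t,x-vt)$, where $u$ is an $H^6$ solution of (\ref{cont}). By (\ref{sym}) and (\ref{sample}) the residual is $o(1)$. Thus, if $\|u^h(0)-u(0)\|_h\to0$,
\begin{equation}
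\|u^h(t)-u(t,\cdot-vt)\|_h\to0\qquad\text{on bounded time intervals}.
\label{conv}
\end{equation}
Next we show that a large mismatch disperses every beam.

\medskip
\noindent\textbf{Lemma 4.} \emph{There is an absolute constant $\varepsilon_0>0$ such that, for $K>0$, every $H^6$ solution of (\ref{cont}) with power $N\le\varepsilon_0K$ satisfies $\|u(t)\|_4\to0$ as $t\to\infty$.}

\emph{Proof.} There are no three-wave resonances, because
\[
p^K_1(\xi)+p^K_1(\xi')-p^K_2(\xi+\xi')=\tfrac12(K+|\xi-\xi'|^2).
\]
We can therefore remove the quadratic terms by a normal form \cite{Sh2}. Let $G$ be the kernel of $(K-\Delta)^{-1}$, so that $\|G\|_1=1/K$ and $\|G\|^2=1/(4\pi K)$. Define
\[
B_1(\alpha,\beta)=\int G(y)\alpha(x+2y)\beta(x+y)\,dy,\qquad
B_2(\alpha,\beta)=\int G(y)\alpha(x+y)\beta(x-y)\,dy .
\]
By the identity above, $w_1=u_1-2B_1(u_1^*,u_2)$ and $w_2=u_2+B_2(u_1,u_1)$ satisfy
\begin{align*}
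(i\partial_t-p_1^K(D))w_1&=B_1(u_1^*,u_1^2)-2B_1(u_1u_2^*,u_2),\\
(i\partial_t-p_2^K(D))w_2&=-2B_2(u_1,u_1^*u_2).
\end{align*}
Let $\Xi(t)$ be the norm of $u$ in $L^4([0,t]\times\mathbb R^2)$. By the Minkowski and H\"older inequalities, the right-hand sides have space-time $L^{4/3}$ norm $\lesssim\Xi^3/K$. The Cauchy-Schwarz inequality in $y$, followed by Young's inequality, gives $\|B_j(\alpha,\beta)\|_r\le\|G\|\,\|\alpha\|\,\|\beta\|_r$ for $r=2,4$.

The 2D Strichartz estimate \cite{Caz} bounds the space-time $L^4$ norm of $w$ by $\|w(0)\|$ and the $L^{4/3}$ norm of the forcing. Its constant is independent of $K$, which enters the free flow only through a phase. Hence
\[
\Xi\lesssim\sqrt N+\sqrt{N/K}\,\big(\sqrt N+\Xi\big)+\Xi^3/K .
\]
For small $N/K$, continuity in $t$ yields $\Xi(\infty)\lesssim\sqrt N$. Finally, $u$ is bounded in $H^1$ and $\partial_tu$ in $H^{-1}$, so $u$ is uniformly continuous in time with values in $L^4$. The claim follows. $\square$

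\medskip
\emph{Proof of Theorem 1.} (a) Let $u$ solve (\ref{cont}) with $u(0)=U$. By (\ref{sample}) and (\ref{conv}),
\[
\lim_{h\to0}\rho_h(R,t)=\frac1N\sup_y\int_{|x-y|\le R}(|u_1|^2+2|u_2|^2)\,dx .
\]
The right-hand side depends on $a$ only through $K=k+q$. By Lemma 4 it tends to zero as $t\to\infty$ whenever $k+q\ge N/\varepsilon_0$.

For small $q$, take $f$ and $\mu(\cdot)$ at the mismatch $k$, and let $f_*$ be the minimum of $f$ on $[\mu_-,\mu_+]$. For all $t$,
\[
E_k(u(t))\le E_K(u(t))=E_K(U)\le f_*+qN/4 .
\]
If $qN/4<f(\mu_\pm)-f_*$, inequality (\ref{key}) prevents $\mu(u(t))$ from reaching $\mu_\pm$. It also shows that $A_\mu(u(t))/3-d(\mu)\le qN/4$ at $\mu=\mu(u(t))$. By Lemma 1, any sequence of such states, with $q\to0$ and arbitrary times, is precompact in $H^1$ up to translations. So for each $\epsilon>0$ there is an $R$ such that, for all small $q$ and all $t$, some disc of radius $R$ holds the fraction $1-\epsilon$ of the power. Thus $\rho\to1$ as $q\to0$, and (\ref{Scr}) follows.

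(b) The initial envelope is now $(U_1,e^{-i\kappa\cdot x/h}U_2)$. Note that $p_2(\xi-\kappa/h)=\frac12p_1(\xi)+\omega$ for a constant $\omega$, so the original SH packet moves at half speed. Let $u$ solve (\ref{cont}) with $u(0)=(U_1,0)$, let $\chi=e^{it\Delta/2}U_2$, and set
\[
\tilde u=u(t,x-vt)+\big(0,\ e^{-i\omega t-i\kappa\cdot x/h}\chi(t,x-vt/2)\big).
\]
By (\ref{sym}), the residual is $o(1)$ apart from a term of modulus $|u_1(t,x-vt)\chi(t,x-vt/2)|$. This product is bounded in $H^2$, and tends to zero there for each $t>0$ because $|v|\to\infty$. Lemma 3 and dominated convergence give $\|u^h-\tilde u\|_h\to0$.

For $t>0$ the two packets separate as $h\to0$, so $\lim\rho_h$ is the larger of their two contributions. That of the free wave $\chi$ vanishes as $t\to\infty$. Hence $\rho$ is determined by $u$, which has power $\|U_1\|^2$ and depends on $a$ only through $q$. Lemma 4 completes the proof. $\square$

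\medskip
\textit{Moving solitons}. We begin with the upper bound on the speed.

\emph{Proof of Theorem 2(b).} Both components of $U$ are nonzero, since $P(U)>0$. We use the elementary fact that, for $0\ne w\in L^2$, $e^{i\vartheta_n}w(\cdot-y_n)\to w$ implies $y_n\to0$ and $e^{i\vartheta_n}\to1$.

Suppose that $K_h\to\infty$ along a subsequence. Put $v'_j=v_j\cos\kappa_j$ and
\[
\tilde u=\big(U_1(x-vt),\ e^{iK_ht/2}U_2(x-v't)\big).
\]
The residual is $O(1)$, since $|v_j(s_j-\xi_j)|\le2\xi_j^2$ for every $\kappa$. By Lemma 3, $u^h=\tilde u+o(1)$ at $t=2\pi/K_h$. At that time the first component forces $e^{i\vartheta}\to1$ in the hypothesis, while the second forces $e^{2i\vartheta}\to-1$. This is impossible.

So $K_h$ is bounded, and every subsequence has a further subsequence satisfying (\ref{scale}). By (\ref{conv}), the solution of (\ref{cont}) starting at $U$ stays on the closed submanifold $\{e^{i\vartheta Q}U(\cdot-y)\}$ for $t\le1$. Hence $\partial_tu(0)$ is tangent to it. If $K'$ is the mismatch for which $U$ is a soliton, this means
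\[
\tfrac i2(K-K')(0,U_2)=i\alpha QU+y\cdot\nabla U
\]
for some $\alpha\in\mathbb R$ and $y\in\mathbb R^2$. The first component reads $(\alpha+y\cdot\xi)\hat U_1=0$, so $\alpha=0$ and $y=0$. Thus $K=K'$, and $N\ge\nu K$ by the definition of $\nu$. Moreover $u=e^{i\lambda Qt}U$, so (\ref{conv}) gives the velocity. $\square$

\medskip
\emph{Proof of Theorem 2(a).} As in Ref.~\cite{BF}, the profile comes from a translation-invariant auxiliary problem. We then control the linearized lattice flow through its resolvent, instead of estimating the drift of the momentum.

\emph{Step 1: the profile.} Choose $[\mu_-,\mu_+]$ as above for the mismatch $K$ and power $N$, and let $\lambda=\mu+K_h/4$. Let $\Gamma=(2\pi/h)\mathbb Z^2$, $\delta(\xi)={\rm dist}(\xi,\Gamma)$ and $\mathcal B=[-\pi/h,\pi/h]^2$. The exact symbol in the moving frame is
\[
\Omega=p-v\cdot\xi+\lambda Q=m(\xi)+{\rm diag}(g_1,g_2),\qquad m=\sum_jv_j(s_j-\xi_j).
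\]
The functions $g_1,g_2$ are $\Gamma$-periodic. Since $e_1+e_2\asymp\delta^2$ and $|v_j(1-\cos\kappa_j)s_j|\lesssim h^{1/2}\delta$, they satisfy $g_{1,2}\asymp1+\delta^2$. The function $m$ is odd, and
\begin{equation}
m(\xi+\gamma)=m(\xi)+m(\gamma)\ \ (\gamma\in\Gamma),\qquad
|\nabla m|\lesssim h^{-1/2},\qquad |m|\lesssim h^{1/2}|\xi|^2\ \text{ on }\mathcal B .
\label{m}
\end{equation}
Define $\ell^h_\mu=\Omega$ on $\mathcal B$ and $\ell^h_\mu=\ell_\mu$ elsewhere. Then $\ell^h_\mu\asymp1+|\xi|^2$ and $\ell_\mu^h\to\ell_\mu$ pointwise. By Lemma 1, the corresponding continuous functions $f_h$ converge to $f$ uniformly on $[\mu_-,\mu_+]$. For small $h$, $f_h$ therefore has an interior minimizer $\mu_h$.

Fix $\mu=\mu_h$, which determines $\lambda_h$, and let $U^h$ be a fundamental soliton for $\ell^h=\ell^h_{\mu_h}$. By Lemmas 1 and 2, it has power $N$, minimizes the auxiliary energy locally at that power, and approaches the set of stable solitons. It obeys (\ref{ana}) uniformly in $h$. Since $\Omega-\ell^h$ vanishes on $\mathcal B$ and is $O(|\xi|^2)$ elsewhere,
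\begin{equation}
\|\Omega(D)U^h-F(U^h)\|_{H^2}\lesssim e^{-\sigma/h}.
\label{res}
\end{equation}

We now write $U$ for $U^h$. Linearize (\ref{env}) about $e^{i\lambda_hQt}U(x-vt)$, letting $x$ range over all of $\mathbb R^2$. In the moving, rotating frame, $Z=(w,w^*)$ obeys $i\partial_tZ=JHZ$, where $J={\rm diag}(1,1,-1,-1)$ and
\[
H={\rm diag}\big(\Omega(D),\Omega(-D)\big)-W,\qquad
W=\begin{pmatrix}0&U_1^*&U_2&0\\U_1&0&0&0\\U_2^*&0&0&U_1\\0&0&U_1^*&0\end{pmatrix}.
\]
The operator $H$ is self-adjoint on $L^2(\mathbb R^2;\mathbb C^4)$. Let $\tilde H$ be the same operator with $\ell^h$ in place of $\Omega$. In Steps 2 and 3, $\eta={\rm Im}\,z$ lies in $(0,\|W\|_\infty+1]$.

\emph{Step 2: the auxiliary resolvent.} We claim that, for $Z\in H^2$,
\begin{equation}
\|Z\|\lesssim(1+|z|)^2\eta^{-6}\|(J\tilde H-z)Z\| .
\label{model}
\end{equation}
Let $e$ be the unit vector proportional to $(QU,QU^*)$. By (\ref{ana}), $e$ and $\tilde He$ are bounded in $H^1$. Phase invariance gives $\tilde HJe=0$. Local minimality gives $\langle\tilde HY,Y\rangle\ge0$ for $Y\perp e$ of the form $(w,w^*)$, and hence for all $Y\perp e$ by complexification.

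Put $X=(J\tilde H-z)Z$. Pairing with $e$ gives $|\langle Z,e\rangle|\le\|X\|/\eta$. So $Y=Z-\langle Z,e\rangle e$ solves
\[
(\tilde H-zJ)Y=X',\qquad \|X'\|\lesssim(1+|z|)\eta^{-1}\|X\| .
\]
Pair this equation with $Y$. The imaginary part gives $\eta|\langle JY,Y\rangle|\le\|X'\|\|Y\|$, and therefore
\[
b:=\langle\tilde HY,Y\rangle\lesssim(1+|z|)\eta^{-1}\|X'\|\|Y\| .
\]
Write $\tilde HY=\beta e+r$ with $r\perp e$, so that $\beta=\langle Y,\tilde He\rangle$. The Cauchy-Schwarz inequality for the nonnegative form on $e^\perp$ gives $\|r\|_{H^{-1}}\lesssim\sqrt b$. We have $zY=J(\beta e+r-X')$, and pairing with $\tilde He$ gives $z\beta=\langle J(r-X'),\tilde He\rangle$. These two identities imply
\[
\|Y\|_{H^{-1}}\lesssim\eta^{-2}(\sqrt b+\|X'\|).
\]
Since $\|Y\|_{H^1}^2\lesssim b+\|Y\|^2$ and $\|Y\|^2\le\|Y\|_{H^1}\|Y\|_{H^{-1}}$, the same bound holds for $\|Y\|$. Inserting the estimate of $b$ gives $\|Y\|\lesssim(1+|z|)\eta^{-5}\|X'\|$, which proves (\ref{model}).

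\emph{Step 3: the lattice resolvent.} We claim that, for $Z$ in the domain of $H$ and $X=(JH-z)Z$,
\begin{equation}
\|Z\|\lesssim h^{-4}\eta^{-6}\big(\|X\|+e^{-\sigma/2h}\|Z\|\big),
\label{true}
\end{equation}
uniformly in ${\rm Re}\,z$. We work in Fourier space. There $W$ is a convolution with kernel $O(e^{-\sigma|\xi-\xi'|})$. With $y(\xi)={\rm Re}\,z-m(\xi)$, the multiplier part of $JH-{\rm Re}\,z$ has the two upper entries $g_{1,2}(\xi)-y(\xi)$ and the two lower entries $-g_{1,2}(-\xi)-y(\xi)$. By (\ref{m}), $y$ changes by only $O(h^{-3/2})$ over a distance $3/h$.

Fix $\varepsilon>0$ with $g_{1,2}\ge2\varepsilon\delta^2$. Call $\gamma\in\Gamma$ \emph{active} if $|y(\gamma)|\le\varepsilon h^{-2}$. Partition the plane into the discs $|\xi-\gamma|<2/h$ around the active points, and the two remaining sets $\mathcal S_+$ and $\mathcal S_-$, on which $y\ge0$ and $y<0$ respectively. Let $\partial$ be the union of the boundaries of these pieces. The partition has two properties.

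(i) \emph{Within distance $1/h$ of $\partial$, all four entries have modulus $\gtrsim h^{-2}$.} Near an active circle, $\delta\ge1/h$ and $|y|\le(\varepsilon+o(1))h^{-2}$. Any other point of $\partial$ has $y=0$ and lies outside the active discs. It has $\delta\ge2/h$, since otherwise its nearest $\gamma$ would be active. Near such a point, $\delta\ge1/h$ and $y=o(h^{-2})$.

(ii) \emph{The lower entries have modulus $\gtrsim h^{-2}$ on $\mathcal S_+$, and the upper entries on $\mathcal S_-$.} These moduli equal $g_{1,2}+|y|$. Either $\delta\ge2/h$, or the nearest $\gamma$ is inactive and $|y|\ge(\varepsilon-o(1))h^{-2}$.

Introduce the Agmon-type weight $\Phi=\frac\sigma2\max\{0,\,h^{-1}-{\rm dist}(\xi,\partial)\}$. Its Lipschitz constant is $\sigma/2$, so $e^\Phi We^{-\Phi}$ is uniformly bounded. Using (i) where $\Phi>0$, we obtain
\[
\|e^\Phi Z\|\lesssim\|Z\|+h^2\big(e^{\sigma/2h}\|X\|+\|e^\Phi Z\|\big).
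\]
Thus $\|e^\Phi Z\|\lesssim\|Z\|+e^{\sigma/2h}\|X\|$. If $\xi$ and $\xi'$ lie in different pieces, then $|\xi-\xi'|\ge{\rm dist}(\xi',\partial)$, and so
\[
e^{-\sigma|\xi-\xi'|}\le e^{-\sigma/2h}\,e^{-\sigma|\xi-\xi'|/2}\,e^{\Phi(\xi')} .
\]
For a piece $\mathcal S$ with indicator $\Pi$, put $Z_{\mathcal S}=\Pi Z$ and
\[
X_{\mathcal S}=(JH-z)Z_{\mathcal S}=\Pi X+J\Pi W(1-\Pi)Z-J(1-\Pi)W\Pi Z .
\]
The last two terms only couple different pieces. The kernel bound, Young's inequality and the disjointness of the pieces give
\begin{equation}
\Big(\sum_{\mathcal S}\|X_{\mathcal S}\|^2\Big)^{1/2}\lesssim\|X\|+e^{-\sigma/2h}\|e^\Phi Z\|\lesssim\|X\|+e^{-\sigma/2h}\|Z\| .
\label{split}
\end{equation}

It remains to estimate each piece. On $\mathcal S=\mathcal S_+$, self-adjointness of $H$ gives $\eta|\langle JZ_{\mathcal S},Z_{\mathcal S}\rangle|\le\|X_{\mathcal S}\|\|Z_{\mathcal S}\|$. By (ii), the lower half $Z_{\mathcal S}^-$ of $Z_{\mathcal S}$ obeys $\|Z^-_{\mathcal S}\|\lesssim h^2(\|X_{\mathcal S}\|+\|Z_{\mathcal S}\|)$. Since $\|Z_{\mathcal S}\|^2=\langle JZ_{\mathcal S},Z_{\mathcal S}\rangle+2\|Z_{\mathcal S}^-\|^2$, it follows that $\|Z_{\mathcal S}\|\lesssim\eta^{-1}\|X_{\mathcal S}\|$. The piece $\mathcal S_-$ is symmetric.

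On an active disc, translate $\xi$ by $\gamma$. By (\ref{m}), this replaces $z$ with $y(\gamma)+i\eta=O(h^{-2})$. The translated function is supported in $\mathcal B$, where $\Omega=\ell^h$. Hence (\ref{model}) gives $\|Z_{\mathcal S}\|\lesssim h^{-4}\eta^{-6}\|X_{\mathcal S}\|$. Summing the squares and using (\ref{split}) proves (\ref{true}).

\emph{Step 4: the linear flow.} For $\eta\ge e^{-\sigma/13h}$, the last term in (\ref{true}) can be absorbed. For $\eta\ge\|W\|_\infty+1$, a Neumann series inverts $JH-z$, with an inverse of norm at most one. The a priori bound extends invertibility, by connectedness, to the whole half-plane ${\rm Im}\,z\ge e^{-\sigma/13h}$.

We use the quantitative Gearhart-Pr\"uss theorem \cite{HS} in the following form. Let a semigroup $e^{-it\mathcal A}$ on a Hilbert space be bounded by $M_0$ on $[0,1]$, and let $\|(\mathcal A-z)^{-1}\|\le M$ for ${\rm Im}\,z\ge\eta$, where $0<\eta\le1$. Then $\|e^{-it\mathcal A}\|\le c(M_0)Me^{\eta t}$ for $t\ge1$. Here $M_0\le e^{\|W\|_\infty}$, and the choice $\eta=1/t$ gives
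\begin{equation}
\|e^{-itJH}\|\lesssim h^{-4}(1+t)^6,\qquad 0\le t\le e^{\sigma/13h}.
\label{group}
\end{equation}

In the rest frame, the linearized equation is
\[
i\partial_tw=(p(D)+\lambda_hQ)w-F'(U(x-vt))w .
\]
On $\mathbb R^2$ it decouples into equations on the shifted lattices $x_0+h\mathbb Z^2$. The $L^2$ norm of its propagator from $t'$ to $t'+t$ is thus the essential supremum, over $x_0$, of the norms of the lattice propagators. These norms are continuous in $x_0$. Hence (\ref{group}) also bounds the propagator on $h\mathbb Z^2$, for every starting time $t'$.

\emph{Step 5: the nonlinear flow.} Write $u^h=e^{i\lambda_hQt}[U(x-vt)+w]$. Then $w$ solves the linearized equation with two forcing terms. One is the residual, which is $O(e^{-\sigma/h})$ by (\ref{res}) and (\ref{sample}). The other is $F(w)$, with $\|F(w)\|_h\lesssim h^{-1}\|w\|_h^2$.

Let $M(t)=\sup_{t'\le t}\|w(t')\|_h$. The times in (\ref{long}) are below $e^{\sigma/13h}$, so Duhamel's formula and (\ref{group}) give, with a constant $c\ge1$,
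\[
M\le c\,h^{-4}(1+t)^7(\zeta+h^{-1}M^2)\le c\,h\,\zeta^{-1/2}(\zeta+h^{-1}M^2).
\]
If the time range is nonempty, then $\zeta\le h^{10}$ and $M(0)<2ch\zeta^{1/2}$. Equality $M=2ch\zeta^{1/2}$ contradicts the last display once $4c^2h<1$. By continuity, $M<2ch\zeta^{1/2}\le\zeta^{1/2}$ throughout. $\square$

\medskip
\textit{Conclusions}. We have shown that the preference of broad $\chi^{(2)}$ solitons for the diagonal follows from the mismatch (\ref{Kh}) generated by their own motion. At equal speed, this shift is half as large along the diagonal as along a bond. It yields the critical kick (\ref{Scr}) and the sharp speed limit (\ref{Vmax}), and the PN potential enters neither. Below the limit, suitably prepared solitons cross an exponentially large number of sites in any direction.

These results are asymptotic in $C$, so they do not give the numerical thresholds of the simulations at $C=1$ in Ref.~\cite{S}. Theorem 1 takes $C\to\infty$ before $t\to\infty$. For the unmatched kick it gives the angular dependence, but does not show that any trapped fraction survives at $S\sim C^{3/4}$. It would be interesting to decide this, and to extend the analysis to unequal couplings and to the depinning threshold for very weak kicks.

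\end{document}
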